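\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{The inverse resonance problem for manifolds with funnel ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study asymptotically hyperbolic manifolds of dimension $n+1\geq 3$ whose ends are funnels $dr^2+\cosh^2r\,h$ over an arbitrary closed manifold $(M,h)$. Nothing is assumed about the topology or curvature of the compact core. We prove that a generic such manifold with one end is determined up to isometry by its resonances. Uniqueness holds among all manifolds with funnel ends in even dimensions, among those with one end in dimension three, and among those with an isospectral cross-section in every dimension. Without any genericity, the resonances determine all eigenvalues of $(M,h)$ above $(n-1)^2/4$, and the whole spectrum of $(M,h)$ in even dimensions. The proofs rest on a periodicity of the Weyl function of the funnel, which allows us to recover determinants in arbitrarily many variables from a single function of one variable.
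\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a non-compact manifold, the part of the eigenvalues is played by the resonances, the poles of the meromorphically continued resolvent. The inverse resonance problem asks whether they determine the geometry. In one dimension the answer is satisfactory: resonances determine a compactly supported potential on the half line \cite{Ko,Zw}. Rotationally symmetric manifolds can be treated by reduction to this case \cite{IK}. Without symmetry much less is known.

For asymptotically hyperbolic manifolds, S\'a Barreto \cite{SB} proved that the scattering matrix at all energies determines the metric. The resonances are only a discrete set of numbers, and Sunada's method gives non-isometric manifolds which share them \cite{GZ2,BGP}. The positive results have been finiteness and compactness theorems. Borthwick, Judge and Perry \cite{BJP} showed that only finitely many hyperbolic surfaces of finite geometry and infinite area can have the same resonances. The work closest to ours is that of Borthwick and Perry \cite{BP}, who allowed variable curvature inside a hyperbolic end fixed in advance. They proved that isoresonant families of surfaces are compact. In even dimensions $\geq4$ they proved that negatively curved isoresonant families have finitely many topological types. In odd dimensions they needed the scattering phase in place of the resonances. Two basic questions remain. Do the resonances see the end? Do they determine the manifold itself, at least generically?

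We answer both questions for manifolds obtained by attaching the funnel $dr^2+\cosh^2r\,h$, $r\geq0$, to an arbitrary compact core $N$ with boundary $(M,h)$. Let $n=\dim M\geq2$. We first show that the resonances determine the eigenvalues of $M$ above $(n-1)^2/4$, and all of them if $n$ is odd (Thm.~\ref{thm:cross}). Once the spectrum of $M$ is known, they also determine the Neumann spectrum of $N$, under a mild condition on the small eigenvalues of $M$ (Thm.~\ref{thm:core}). Our main result is that \emph{a generic manifold with one funnel end is determined up to isometry by its resonances} (Thm.~\ref{thm:main} and Prop.~\ref{prop:generic}). If $n$ is odd, the competing manifold may have any topology, any curvature and any number of funnel ends. As far as we know, this is the first uniqueness theorem from resonances alone for a generic class of asymptotically hyperbolic manifolds without symmetry.

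The basic observation concerns the Weyl function $m(k)$ of the funnel. The quotient $m(-k)/m(k)$ depends on the spectral parameter $k$ only through $\sin\pi k$. As a result, the scattering determinant is essentially $F(k;\sin\pi k)$, where $F(k;t)$ grows slowly in $k$ for each fixed $t$. The equation $\sin\pi k=t$ holds along an arithmetic progression, so a theorem of Carlson's type recovers $F(k;t)$ for independent $k$ and $t$. Replacing $k$ with $-k$ brings in a new $\sin\pi k$, which can be freed in turn. Repeating this gives all principal minors of the Neumann-to-Dirichlet map of the core, and the boundary control method finishes the proof.

Several ingredients are classical. The factorization of scattering determinants over resonances goes back to Guillop\'e and Zworski \cite{GZ2} and Borthwick \cite{Bo}; see \cite{BPh} for another class of warped ends. Uniqueness theorems of Carlson's type are used in the complex angular momentum method, see \cite{DN}. The last step is the theorem of Belishev and Kurylev \cite{BK}. Our result has two limitations. The exact shape of the end is essential. For even $n$ we need some information on the competing end: connectedness if $n=2$, and its spectrum if $n\geq4$.

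Here is the plan. In \S~\ref{sec:funnel} and \S~\ref{sec:weyl} we describe the Weyl functions of the funnel and of the core. \S~\ref{sec:det} introduces the determinants, and \S~\ref{sec:iso} compares them for two isoresonant manifolds. \S~\ref{sec:core} recovers the principal minors, and \S~\ref{sec:rigid} proves the main theorem. Two lemmas of function theory are proved in the appendices.

\begin{center}
\textbf{Notation and conventions}
\end{center}

Manifolds and metrics are smooth, Laplacians are non-negative, and eigenvalues are repeated according to multiplicity. The space $H^s(M)$ carries the norm $\|(1+\Delta_M)^{s/2}\cdot\|$. Restriction to $M$ is denoted by $\gamma$ and its transpose by $\gamma^*$. The order $\ord_kf$ of a meromorphic function is negative at a pole. When two manifolds are compared, the objects attached to the second one carry a tilde. We always write
\[\sigma=\sin\pi k,\qquad \Omega_L=\{k\in\C:\ |k|>L^2,\ \Re k>L\log|k|\},\]
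where $L$ is a large constant. The constant $C$ may change from line to line.

\section{Scattering on a funnel revisited}\label{sec:funnel}

\begin{definition}
A manifold with funnel ends is a connected Riemannian manifold $X=N\cup Y$ of dimension $n+1\geq3$. Here the core $N$ is compact with boundary $M$, and $Y=[0,\infty)\times M$ carries the metric $dr^2+\cosh^2r\,h$. We call $(M,h)$ the cross-section. It need not be connected.
\end{definition}

\begin{example}
If $h$ has curvature $-1$, then $Y$ is hyperbolic. The class therefore contains the complete extension of any compact hyperbolic manifold with totally geodesic boundary, and every perturbation of the metric in its core.
\end{example}

Put $P=\Delta_X-n^2/4$ and $R(k)=(P+k^2)^{-1}$ for $\Re k>n/2$. With $x=2e^{-r}$, the metric on $Y$ is $x^{-2}(dx^2+(1+x^2/4)^2h)$. It is thus asymptotically hyperbolic and even. Hence $R(k):C_c^\infty(X)\to C^\infty(X)$ continues meromorphically to $\C$, with poles of finite rank \cite{MM,Gu}. For $k_0\neq0$, let $\mu(k_0)$ be the rank of the residue of $2kR(k)$ at $k_0$. We call $X$ and $\tilde X$ \emph{isoresonant} if they have the same dimension and $\mu=\tilde\mu$ on $\C\setminus\{0\}$.

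Let $\lambda_j$ be the eigenvalues of $\Delta_M$ and set
\[\omega_j^2=\lambda_j-\frac{(n-1)^2}{4},\qquad \eta_j=\cosh\pi\omega_j.\]
Then $\eta_j>1$ if $\lambda_j>(n-1)^2/4$, and $|\eta_j|\leq1$ otherwise. Let $\eta$ be the function of $\Delta_M$ with eigenvalues $\eta_j$. Its kernel $E$ is finite-dimensional, and we denote the orthogonal projection onto $E$ by $\Pi_E$. The constants lie in $E$ exactly when $n$ is even.

Suppose $\Delta_M\varphi=\lambda_j\varphi$. Then $u=(\cosh r)^{-n/2}v(r)\varphi$ solves $(P+k^2)u=0$ on $Y$ if and only if
\[-v''+(\omega_j^2+\tfrac14)\cosh^{-2}r\;v=-k^2v.\]
This is the P\"oschl--Teller equation, as for surfaces in \cite{GZ1}. The solution that decays for $\Re k>0$ is the Ferrers function $\mathsf P^{-k}_{-1/2+i\omega_j}(\tanh r)$. By \cite[14.5.1--2]{DLMF}, it satisfies $-\partial_ru=m_j(k)u$ at $r=0$, where $m_j=\beta_j/\alpha_j$ and
\[\alpha_j(k)=\prod_\pm\Gamma\Big(\frac k2+\frac34\pm\frac{i\omega_j}2\Big)^{-1},\qquad
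\beta_j(k)=2\prod_\pm\Gamma\Big(\frac k2+\frac14\pm\frac{i\omega_j}2\Big)^{-1}.\]
Note that $m_j(k)>0$ for real $k\geq n/2$. By Stirling's formula, $m_j(k)/\omega_j\to1$ as $j\to\infty$, locally uniformly in $k$. The $m_j(k)$ are therefore the eigenvalues of a meromorphic Fredholm family $m(k):H^{1/2}(M)\to H^{-1/2}(M)$. This is the Weyl function of the funnel.

\begin{lemma}\label{lem:reflect}
We have $\alpha_j(-k)\beta_j(k)=(\eta_j+\sigma)/\pi^2$, and consequently
\[m_j(-k)=m_j(k)\,\frac{\eta_j-\sigma}{\eta_j+\sigma}.\]
If $\eta_j\neq0$, then $\alpha_j$ and $\beta_j$ have no common zero.
\end{lemma}
\begin{proof}
The reflection formula for $\Gamma$ gives
\[\pi^2\alpha_j(-k)\beta_j(k)=2\prod_\pm\sin\pi\Big(\frac14+\frac k2\pm\frac{i\omega_j}2\Big)=\eta_j+\sigma.\]
The zeros of $\alpha_j$ are $-\frac32-2l\pm i\omega_j$ and those of $\beta_j$ are $-\frac12-2l\pm i\omega_j$, with $l=0,1,2,\dots$. A common zero forces $2i\omega_j$ to be an odd integer, that is, $\eta_j=0$.
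\end{proof}

For $t\in\C$ we define functions of $\Delta_M$ by
\[(a_t,b_t)=\begin{cases}(1+t\eta^{-1},\,1-t\eta^{-1})&\text{on }E^\perp,\\ (1,\,-1)&\text{on }E,\end{cases}\qquad g_t=b_t/a_t.\]
The lemma then reads
\begin{equation}\label{eq:reflect}
m(-k)=m(k)\,g_\sigma.
\end{equation}
By Weyl's law, $\eta_j\geq\exp(cj^{1/n})$ for large $j$ and some $c>0$. So $a_t-I$ and $b_t-I$ are of trace class. We put
\[p(t)=\det a_t=\prod_{\eta_j\neq0}\Big(1+\frac t{\eta_j}\Big),\qquad q(t)=p(t)p(-t).\]
Finally, let $Z(k)$ be the canonical product whose zeros are
\[-\tfrac12-l\pm i\omega_j,\qquad l=0,1,2,\dots,\quad \eta_j\neq0.\]
It has finite order, it is real on the real axis, and $\ord_kZ=\sum_{\eta_j\neq0}\ord_k(\alpha_j\beta_j)$.

\section{The core and its Weyl function}\label{sec:weyl}

Let $\Lambda(k):H^{1/2}(M)\to H^{-1/2}(M)$ be the Dirichlet-to-Neumann map of $P+k^2$ on $N$. This is the Weyl function of the core. It is meromorphic and \emph{even} in $k$. We set
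\[A(k)=\Lambda(k)+m(k),\qquad B(k)=A(k)^{-1}m(k).\]
For real $k\geq n/2$ the operator $A(k)$ is coercive. Changing $k$ changes it by a compact operator. Hence $A(k)^{\pm1}$ are meromorphic on $\C$ with principal parts of finite rank, and so is $B(k)$, which acts on $H^{1/2}(M)$.

\begin{lemma}\label{lem:B}
In the region $\Re k>0$, $|k|\geq n+1$, the family $B$ is holomorphic and $\|B(k)\|\leq C|k|^6(\Re k)^{-2}$.
\end{lemma}
\begin{proof}
In this region, the distance from $-k^2$ to $[-n^2/4,\infty)$ is at least $c|k|\Re k$. By the spectral theorem, $R(k)$ has norm at most $C|k|/\Re k$ from $H^{-1}$ to $H^1$. The same holds for the Dirichlet resolvent on $Y$. The weak form of the equation gives $A(k)^{-1}=\gamma R(k)\gamma^*$, so $\|A(k)^{-1}\|\leq C|k|/\Re k$.

Next, extend $\varphi\in H^{1/2}(M)$ boundedly to $H^1(Y)$ and correct the extension with the Dirichlet resolvent. This gives the solution $u$ on $Y$ with $\gamma u=\varphi$, and $\|u\|_{H^1}\leq C|k|^3(\Re k)^{-1}\|\varphi\|$. Green's formula yields $\|m(k)\|\leq C|k|^5/\Re k$.
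\end{proof}

We now recall the part of Gohberg--Sigal theory that we need \cite{GS}, \cite[Chap.~1]{MeMo}. Let $T$ be a meromorphic Fredholm family with principal parts of finite rank, invertible off a discrete set. Its index at a point is
\[\ind T=\frac1{2\pi i}\operatorname{tr}\oint T^{-1}dT.\]
The index is additive under products. It equals the order of $\det T$ when $T-I$ is of trace class. For holomorphic $T$ we also have Keldysh's theorem. It provides Jordan chains $(x_{a,i})_{0\leq i<l_a}$ of $T$ and $(y_{a,i})_{0\leq i<l_a}$ of the transpose, such that the $x_{a,0}$ are linearly independent, the $y_{a,0}$ are linearly independent, $\sum_al_a=\ind T$, and
\begin{equation}\label{eq:keldysh}
\operatorname{Res}T^{-1}=\sum_a\ \sum_{i+j=l_a-1}x_{a,i}\otimes y_{a,j}.
\end{equation}

Let $\mu_N(k)$ be the multiplicity of $-k^2$ as a Dirichlet eigenvalue of $P$ on $N$. Let $\mu_Y(k)$ be the sum of the orders of the poles of all the $m_j$ at $k$.

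\begin{proposition}\label{prop:index}
For $k_0\neq0$, we have $\ind_{k_0}A=\mu(k_0)-\mu_N(k_0)-\mu_Y(k_0)$.
\end{proposition}
\begin{proof}
Use $z=k^2$ as a local coordinate, and put $z_0=k_0^2$. Let $D:H^1(N)\to H^1(N)^*$ be the operator of the form $\int_N\nabla u\cdot\nabla v+(z-n^2/4)uv$. Write $m=m^{(1)}/m^{(0)}$, where $m^{(0)}_j=(z-z_0)^{\nu_j}$ and $\nu_j\geq0$ is the order of the pole of $m_j$. Then $m^{(0)}_j$ and $m^{(1)}_j$ are holomorphic and do not both vanish at $z_0$. Consider the holomorphic Fredholm family
\[T(u,\varphi)=\big(Du+\gamma^*m^{(1)}\varphi,\ \gamma u-m^{(0)}\varphi\big)\]
on $H^1(N)\oplus H^{1/2}(M)$. Eliminating $\varphi$ gives the Schur complement $D+\gamma^*m\gamma$. Eliminating the block $H^1_0(N)$ from that operator gives $A$. Therefore
\[\ind T=\mu_Y(k_0)+\mu_N(k_0)+\ind_{k_0}A.\]
The upper left block of $T^{-1}$ is $(D+\gamma^*m\gamma)^{-1}$. This equals $1_NR1_N$ for $\Re k>n/2$, hence everywhere.

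Let $u_{a,i}$ be the first component of $x_{a,i}$. In the interior of $N$ we have $(P+z_0)u_{a,i}=-u_{a,i-1}$, with $u_{a,-1}=0$. The $u_{a,0}$ are linearly independent, because $T(z_0)(0,\varphi)=0$ forces $m^{(0)}\varphi=m^{(1)}\varphi=0$ and so $\varphi=0$. It follows that all the $u_{a,i}$ are independent. The same argument applies to the first components of the $y_{a,i}$. By \eqref{eq:keldysh}, the residue of $1_NR1_N$ has rank $\ind T$.

It remains to remove the cut-offs. The residue of $R$ has a symmetric kernel, and its range consists of solutions of $(P+z_0)^lu=0$ for some $l$. By unique continuation, restriction to $N$ is injective on this range. Hence $\ind T=\mu(k_0)$.
\end{proof}

\section{Characteristic determinants}\label{sec:det}

\begin{definition}
For $\bt=(t_1,\dots,t_l)\in\C^l$, put
\[F(k;\bt)=\det\big((I-B(k))\,a_{t_1}\cdots a_{t_l}+B(k)\,b_{t_1}\cdots b_{t_l}\big),\qquad G(k)=F(k;\sigma).\]
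\end{definition}

The function $F$ is symmetric and entire in $\bt$, and meromorphic in $k$. Suppose that $p(t_i)\neq0$ for all $i$, and let $g=g_{t_1}\cdots g_{t_l}$. Since $A^{-1}(\Lambda+mg)=I+B(g-I)$, we have
\begin{equation}\label{eq:Fg}
F(k;\bt)=p(t_1)\cdots p(t_l)\,\det\big(A(k)^{-1}(\Lambda(k)+m(k)g)\big).
\end{equation}
Thus $F$ is a characteristic determinant of the core for the boundary condition $\partial_ru+mgu=0$.

\begin{proposition}\label{prop:F}
The following hold.\\
i) $F(k;t,-t)=q(t)$.\\
ii) $F(-k;\bt)\,G(k)=F(k;\bt,\sigma)$. In particular, $G(k)G(-k)=q(\sigma)$.\\
iii) $\log|F(k;\bt)|\leq C\big(1+\log^+\|B(k)\|+\sum_i\log^+|t_i|\big)^{n+1}$, and $\log|p(t)|\leq C(1+\log^+|t|)^{n+1}$.
\end{proposition}
\begin{proof}
i) follows from $a_ta_{-t}=b_tb_{-t}$.

Since $\Lambda$ is even, \eqref{eq:reflect} gives
\[A(-k)=\Lambda(k)+m(k)g_\sigma,\qquad \Lambda(-k)+m(-k)g=\Lambda(k)+m(k)g_\sigma g.\]
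So ii) follows from \eqref{eq:Fg} and the multiplicativity of determinants. Its last assertion is the case $\bt=-\sigma$.

For iii), put $K=(1+\|B\|)\prod_i(1+|t_i|)$. The operator in the definition of $F$ is $I$ plus two terms, each with singular values at most $CK\exp(-cj^{1/n})$. Apply the inequalities of Ky Fan and Weyl, together with
\[\sum_j\log\big(1+Ke^{-cj^{1/n}}\big)\leq C(1+\log K)^{n+1}.\]
The bound for $p$ follows from the same sum.
\end{proof}

By iii) and Lemma \ref{lem:B}, for each fixed $\bt$ the function $F(\cdot\,;\bt)$ is holomorphic on $\Omega_L$, and
\begin{equation}\label{eq:slow}
\log|F(k;\bt)|\leq C_\bt|k|^{1/2}\qquad\text{on }\Omega_L.
\end{equation}

\begin{proposition}\label{prop:div}
For $k\neq0$, we have $\ord_kG=\mu(-k)-\mu(k)+\ord_kZ$. Neither $G$ nor $Z$ has a zero or pole at $0$.
\end{proposition}
\begin{proof}
By \eqref{eq:Fg}, $G=p(\sigma)\tau$, where $\tau(k)=\det(A(k)^{-1}A(-k))$. Moreover $\ord_k\tau=\ind_{-k}A-\ind_kA$. This vanishes at $k=0$, where $p(0)=1$ and $Z(0)\neq0$. For $k\neq0$, the function $\mu_N$ is even, so Prop.~\ref{prop:index} gives
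\[\ord_kG=\mu(-k)-\mu(k)+\mu_Y(k)-\mu_Y(-k)+\ord_kp(\sigma).\]
If $\eta_j=0$, then $m_j$ is odd and contributes nothing to the last three terms. If $\eta_j\neq0$, then by Lemma \ref{lem:reflect} its contribution is
\[\ord_k\alpha_j-\ord_{-k}\alpha_j+\ord_k(\eta_j+\sigma)=\ord_k(\alpha_j\beta_j).\qedhere\]
\end{proof}

\section{Isoresonant manifolds and their cross-sections}\label{sec:iso}

From now on, $X$ and $\tilde X$ are isoresonant manifolds with funnel ends, and $\Theta=G/\tilde G$. No relation between their cross-sections is assumed in this section.

\begin{lemma}\label{lem:theta}
There is a real polynomial $v$ such that $\Theta=\pm e^vZ/\tilde Z$.
\end{lemma}
\begin{proof}
By Prop.~\ref{prop:div}, $\Theta\tilde Z/Z$ is entire and has no zeros. It is real on the real axis, so it equals $\pm e^v$ for a real entire function $v$. By Prop.~\ref{prop:F}, $e^{v(k)+v(-k)}$ is a quotient of entire functions of finite order. Hence the even part of $v$ is a polynomial.

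To treat the odd part, put
\[I(f,\rho)=\int_{-\pi/2}^{\pi/2}\big|\log|f(\rho e^{i\phi})|\big|\cos\phi\,d\phi.\]
Since $Z$ has finite order, $I(Z,\rho)$ grows at most polynomially in $\rho$. We claim the same for $G$. On the imaginary axis $|G|^2=q(\sigma)$. So $G$ is holomorphic for $\Re k\geq0$, $|k|\geq n+1$, and $\log|G(iy)|\leq C(1+|y|)^{n+1}$. For $\Re k>0$ and $|k|\geq n+1$, Lemma \ref{lem:B} and Prop.~\ref{prop:F} give
\[\log|G(k)|\leq C\big(|k|+\log^+(1/\Re k)\big)^{n+1}.\]
Carleman's formula \cite[Chap.~V]{Le} states that
\[\frac1{\pi\rho}\int_{-\pi/2}^{\pi/2}\log|G(\rho e^{i\phi})|\cos\phi\,d\phi+\frac1{2\pi}\int_{n+1}^\rho\Big(\frac1{y^2}-\frac1{\rho^2}\Big)\log|G(iy)G(-iy)|\,dy\]
is bounded below as $\rho\to\infty$. Together with the upper bounds, this gives $I(G,\rho)\leq C\rho^{n+1}$.

The same bounds hold for $\tilde G$ and $\tilde Z$. Thus, if $v_o=\sum_{j\text{ odd}}c_jk^j$ is the odd part of $v$, then $I(e^{v_o},\rho)$ grows at most polynomially. The $c_j$ are real, and $|\cos j\phi|\leq j\cos\phi$ for odd $j$ and $|\phi|\leq\pi/2$. Therefore
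\[|c_j|\rho^j=\frac2\pi\Big|\int_{-\pi/2}^{\pi/2}\Re v_o(\rho e^{i\phi})\cos j\phi\,d\phi\Big|\leq j\,I(e^{v_o},\rho).\]
So $c_j=0$ for large $j$.
\end{proof}

The next theorem frees $t$ from $\sin\pi k$. It uses two lemmas from the appendices.

\begin{theorem}\label{thm:free}
For all $k$ and $t$, we have $F(k;t)=\Theta(k)\tilde F(k;t)$. Moreover,
\begin{equation}\label{eq:thetabound}
\big|\log|\Theta(k)|\big|\leq C(\Re k+|k|^{1/2})\qquad\text{on }\Omega_L.
\end{equation}
\end{theorem}
\begin{proof}
Given $t\in\C$, choose $k_0$ with $\sin\pi k_0=t$, and put $k_j=k_0+2j$. For large $j$ we have
\begin{equation}\label{eq:prog}
F(k_j;t)=G(k_j)=\Theta(k_j)\tilde F(k_j;t).
\end{equation}
By Lemmas \ref{lem:theta} and \ref{lem:Z}, $\log\Theta=\Sigma+O(1)$ on $\Omega_L$. Here $\Sigma$ is a finite real linear combination of terms $k^l(\log k)^{l'}$ with $l,l'\geq0$.

Suppose that $\Sigma$ contains a term with $l\geq2$, or with $l=1$ and $l'\geq1$. Take the term that grows fastest. If its coefficient is positive, then $j^{-1}\log|\Theta(k_j)|\to+\infty$. By \eqref{eq:slow} and \eqref{eq:prog}, it follows that $j^{-1}\log|\tilde F(k_j;t)|\to-\infty$. Lemma \ref{lem:carlson} then gives $\tilde F(\cdot\,;t)\equiv0$. This holds for every $t$, so $\tilde G\equiv0$, contrary to Prop.~\ref{prop:F}~ii). If the coefficient is negative, we get $G\equiv0$ in the same way.

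Thus $\Sigma$ is a real multiple of $k$ plus a polynomial in $\log k$, which proves \eqref{eq:thetabound}. Lemma \ref{lem:carlson} now applies to $F(\cdot\,;t)-\Theta\tilde F(\cdot\,;t)$, which vanishes at $k_j$ for all large $j$.
\end{proof}

\begin{theorem}\label{thm:cross}
Let $X$ and $\tilde X$ be isoresonant manifolds with funnel ends. Then $M$ and $\tilde M$ have the same eigenvalues in $((n-1)^2/4,\infty)$, with the same multiplicities. They are isospectral in each of the following cases:\\
i) $n$ is odd;\\
ii) $n=2$, and $M$ and $\tilde M$ have the same number of components;\\
iii) both $M$ and $\tilde M$ have constant curvature $-1$.
\end{theorem}
\begin{proof}
By Prop.~\ref{prop:F}~ii), $\Theta(k)\Theta(-k)=q(\sigma)/\tilde q(\sigma)$. The same statement and Thm.~\ref{thm:free} give
\[F(k;t,\sigma)=F(-k;t)G(k)=\Theta(-k)\Theta(k)\tilde F(k;t,\sigma).\]
So for fixed $t$ and $t'$, the function $\tilde q(t')F(k;t,t')-q(t')\tilde F(k;t,t')$ vanishes whenever $k\in\Omega_L$ and $\sin\pi k=t'$. By \eqref{eq:slow} and Lemma \ref{lem:carlson},
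\begin{equation}\label{eq:two}
\tilde q(t')F(k;t,t')=q(t')\tilde F(k;t,t')\qquad\text{for all }k,t,t'.
\end{equation}
Taking $t'=0$ gives $F(k;t,0)=\tilde F(k;t,0)$. Now take $t=0$ in \eqref{eq:two} and use the symmetry of $F$ and $\tilde F$. We obtain
\[(\tilde q(t')-q(t'))F(k;t',0)=0.\]
Since $F(k;0,0)=1$, it follows that $q=\tilde q$. The zeros of $q$ in $(1,\infty)$ are the numbers $\eta_j$ with $\lambda_j>(n-1)^2/4$. This proves the first assertion.

If $n=2$, then $\lambda\mapsto\cosh\pi\sqrt{\lambda-1/4}$ is a bijection of $(0,\infty)$ onto itself. So the positive zeros of $q$ determine all non-zero eigenvalues, and ii) follows.

In general, $f(s)=\operatorname{tr}e^{-s\Delta_M}-\operatorname{tr}e^{-s\Delta_{\tilde M}}$ is a finite exponential sum. It has the heat expansion $f(s)\sim\sum_jc_js^{j-n/2}$ as $s\to0$. If $n$ is odd, this expansion contains no integer powers, so $f\equiv0$. In case iii), each $c_j$ is a universal multiple of the difference of the volumes. That difference vanishes because $f$ is bounded near $0$. Again $f\equiv0$.
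\end{proof}

\section{Principal minors and the spectrum of the core}\label{sec:core}

\begin{definition}
The cross-section is called admissible if $|\eta_i|\neq|\eta_j|$ whenever $\lambda_i\neq\lambda_j$, and $E$ contains no non-constant function.
\end{definition}

\emph{Remark}. This condition concerns only the finitely many eigenvalues in $[0,(n-1)^2/4]$. It holds if $M$ is connected and has no non-zero eigenvalue in that interval.

\begin{proposition}\label{prop:minors}
Suppose that $X$ and $\tilde X$ are isoresonant, $M$ and $\tilde M$ are isospectral, and $M$ is admissible. Let $x$ be a finitely supported function on the common spectrum. Then for real $k>n/2$,
\[\det\big(I+\Lambda(k)^{-1}x(\Delta_M)\big)=\det\big(I+\tilde\Lambda(k)^{-1}x(\Delta_{\tilde M})\big).\]
\end{proposition}
\begin{proof}
Note that $\tilde M$ is admissible too, and that $p=\tilde p$ and $Z=\tilde Z$. We proceed in four steps.

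(1) \emph{We have $\Theta=1$.} By Lemma \ref{lem:theta} and \eqref{eq:thetabound}, $\Theta=\pm e^v$ with $v$ real and of degree at most one. Since $\Theta(k)\Theta(-k)=1$, we get $\Theta=\pm e^{ck}$ with $c$ real. Now $F(k;0)=\det(I-2B(k)\Pi_E)$. If $E=0$, this equals $1$. Otherwise $E$ is spanned by the constant function $1$. In that case $\Lambda(n/2)1=0$, so $B(n/2)1=1$ and $F(n/2;0)=-1$. The same computation applies to $\tilde X$. By Thm.~\ref{thm:free}, $\Theta(n/2)=1$, and hence $\Theta=1$.

(2) \emph{We have $F(k;\bt)=\tilde F(k;\bt)$ for every $l$ and $\bt\in\C^l$.} The case $l=1$ is now known. If the claim holds for $l$, then Prop.~\ref{prop:F}~ii) gives $F(k;\bt,\sigma)=\tilde F(k;\bt,\sigma)$. By \eqref{eq:slow} and Lemma \ref{lem:carlson}, we may replace $\sigma$ with an independent variable. This is the claim for $l+1$.

(3) Fix a real $k>n/2$, and regard functions on the common spectrum as operators on both $M$ and $\tilde M$. By (2) and \eqref{eq:Fg}, the equality
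\begin{equation}\label{eq:g}
\det(I+B(g-I))=\det(I+\tilde B(g-I))
\end{equation}
holds on the semigroup generated by the $g_t$ with $p(t)\neq0$. It also holds on the closure $\mathcal S$ of this semigroup, taken in the trace norm of $g-I$. Multiplication by $g_0$ changes the sign of $g$ on $E$ and does nothing on $E^\perp$. So on $E$ both values $\pm1$ are always available.

For odd $j$, we have on $E^\perp$
\[\prod_{\zeta^j=1}g_{\zeta t}=\frac{\eta^j-t^j}{\eta^j+t^j}.\]
Choose $t^j=-c/(2J)$, raise this product to the power $J$, and let $J\to\infty$. This shows that $\mathcal S$ contains $\exp(c\eta^{-j})$ for every $c\in\C$. Hence $\mathcal S$ contains $\exp(\eta^{-1}f(\eta^{-2}))$ for every polynomial $f$.

On $E^\perp$ the operator $\eta^{-1}$ is of trace class, and by admissibility $\eta^{-2}$ separates the eigenvalues of $\Delta_M$. By the Weierstrass approximation theorem, $\mathcal S$ contains $e^y$ for every finitely supported function $y$ of $\Delta_M$ on $E^\perp$. For a fixed finite support of $g-I$, both sides of \eqref{eq:g} are polynomials in the values of $g$. They are affine in the value on $E$, because $\dim E\leq1$. Thus \eqref{eq:g} holds whenever $g-I$ is finitely supported.

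(4) We have $B(g-I)=A^{-1}m(g-I)$, and $m_j(k)>0$ for all $j$. So $\det(I+A^{-1}x)$ is the same for the two manifolds, for every finitely supported $x$. Let $\Pi_J$ be the spectral projection of $\Delta_M$ for $[0,J]$, and put $A_J=A-m\Pi_J$. Then $A_J\geq\Lambda$, and $\Lambda$ is coercive on $H^{1/2}(M)$. The quantity
\[\det(I+A_J^{-1}x)=\frac{\det(I+A^{-1}(x-m\Pi_J))}{\det(I-A^{-1}m\Pi_J)}\]
is again the same for the two manifolds. As $J\to\infty$, we have $A_J\to\Lambda$ strongly. By uniform coercivity, $A_J^{-1}\to\Lambda^{-1}$ strongly. Since $x$ has finite rank, the proposition follows.
\end{proof}

Let $\Delta_N$ denote the Neumann Laplacian of the core, and let $Q_\nu$ be its eigenprojections. Then
\begin{equation}\label{eq:ND}
\Lambda(k)^{-1}=\gamma(\Delta_N+k^2-n^2/4)^{-1}\gamma^*.
\end{equation}
As a function of $k^2$, this has simple poles with residues $\gamma Q_\nu\gamma^*$. By unique continuation, $\gamma$ is injective on each eigenspace.

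\begin{theorem}\label{thm:core}
Under the assumptions of Prop.~\ref{prop:minors}, the cores $N$ and $\tilde N$ have the same Neumann spectrum. In particular, they have the same volume.
\end{theorem}
\begin{proof}
Let $\nu$ have multiplicity $l\geq0$. For large $J$, the non-negative operator $\Pi_J\gamma Q_\nu\gamma^*\Pi_J$ has rank $l$. Consider $\det(I+y\Lambda(k)^{-1}\Pi_J)$ as a polynomial in $y$. At $k^2=n^2/4-\nu$, its coefficient of $y^l$ has a pole of order exactly $l$ in $k^2$. No coefficient has a pole of higher order there. By Prop.~\ref{prop:minors} and analytic continuation, this polynomial is the same for both manifolds. So the multiplicities agree. The statement on volumes follows from Weyl's law.
\end{proof}

\section{Applications to rigidity}\label{sec:rigid}

Let $d$ be the distance to $M$ in $N$. On a collar $\{d<\iota\}$ the metric has the form $ds^2+h_s$, with $s=d$ and $h_0=h$. Let $\varrho$ be the density of the volume of $h_s$ with respect to that of $h$. The map $u\mapsto\varrho^{1/2}u$ identifies $L^2$ of the collar with $L^2((0,\iota);L^2(M))$. It turns the Laplacian into $-\partial_s^2+L_s$, where
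\[L_s=\varrho^{1/2}\Delta_{h_s}\varrho^{-1/2}+\varrho^{-1/2}(\partial_s^2\varrho^{1/2}).\]
Each $L_s$ is a differential operator on $M$.

\subsection{Transplantation}
In this subsection we keep the assumptions of Prop.~\ref{prop:minors}. We also assume that $\Delta_M$ has simple spectrum.

\begin{lemma}\label{lem:U}
There is a unitary map $U:L^2(M)\to L^2(\tilde M)$ such that $U\Delta_M=\Delta_{\tilde M}U$ and $U\Lambda(k)^{-1}=\tilde\Lambda(k)^{-1}U$.
\end{lemma}
\begin{proof}
Let $\varphi_j$ and $\tilde\varphi_j$ be real orthonormal eigenbases. The matrix $c_{ij}(k)=\langle\Lambda(k)^{-1}\varphi_j,\varphi_i\rangle$ is real, symmetric and analytic in $k>n/2$. By Prop.~\ref{prop:minors}, it has the same finite principal minors as $\tilde c_{ij}(k)$. We now follow the argument of Engel and Schneider \cite{ES}.

The minors of orders one and two give $\tilde c_{ii}=c_{ii}$ and $\tilde c_{ij}=\epsilon_{ij}c_{ij}$. By analyticity, the signs $\epsilon_{ij}$ do not depend on $k$. Join $i\neq j$ by an edge if $c_{ij}\not\equiv0$. Consider the principal minor on the vertices of a chordless cycle. It equals $\pm2$ times the product of the $c_{ij}$ along the cycle, plus a polynomial in the $c_{ii}$ and $c_{ij}^2$. So the product of the $\epsilon_{ij}$ along every chordless cycle is $1$. Splitting along chords, the same holds for every cycle. Hence there are signs $\epsilon_i$ with $\epsilon_{ij}=\epsilon_i\epsilon_j$ on all edges. Put $U\varphi_j=\epsilon_j\tilde\varphi_j$.
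\end{proof}

Note that $U$ maps $H^s(M)$ onto $H^s(\tilde M)$ for every $s$.

\begin{proposition}\label{prop:W}
There is a unitary map $W:L^2(N)\to L^2(\tilde N)$ such that $W\Delta_N=\Delta_{\tilde N}W$ and $\tilde\gamma W\psi=U\gamma\psi$ for every Neumann eigenfunction $\psi$. Moreover, $UL_s=\tilde L_sU$ for all sufficiently small $s\geq0$.
\end{proposition}
\begin{proof}
Taking residues in \eqref{eq:ND} gives $U\gamma Q_\nu\gamma^*U^{-1}=\tilde\gamma\tilde Q_\nu\tilde\gamma^*$. Since $\gamma$ and $\tilde\gamma$ are injective on eigenspaces, there is a unitary map $W_\nu$ between the eigenspaces with $\tilde\gamma W_\nu=U\gamma$. Let $W=\bigoplus_\nu W_\nu$.

For $f\in C_c^\infty((0,T)\times M)$, let $u^f$ be the wave in $N$ with zero initial data and Neumann data $f$. For a normalized eigenfunction $\psi$ with eigenvalue $\nu$,
\[\langle u^f(T),\psi\rangle=\int_0^T\frac{\sin((T-t)\sqrt\nu)}{\sqrt\nu}\,\langle f(t),\gamma\psi\rangle\,dt.\]
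Hence $Wu^f(T)=\tilde u^{Uf}(T)$. The functions $u^f(T)$ form a dense subspace of $L^2(\{d<T\})$. This is the standard consequence of finite propagation speed and Tataru's unique continuation theorem \cite{Ta,KKL}. So $W$ maps $L^2(\{d<T\})$ onto $L^2(\{\tilde d<T\})$ for every $T$. It follows that $W\chi(d)=\chi(\tilde d)W$ for every bounded Borel function $\chi$.

Choose $\iota$ so that both collars exist, and use the identification above on each of them. The map $W$ preserves the domains of all powers of the Laplacian, and it preserves supports in $s$. So it maps $C_c^\infty((0,\iota)\times M)$ into $C_c^\infty((0,\iota)\times\tilde M)$. On this space it intertwines the commutators $[\Delta,\chi(s)]=-\chi''-2\chi'\partial_s$, for $\chi\in C_c^\infty(0,\iota)$. Therefore it commutes with $\partial_s$ there.

Let $f\in C^\infty(M)$, and let $\theta_1\in C_c^\infty(0,\iota)$ equal $1$ on an open interval. On that interval, $\partial_sW(\theta_1f)=W(\theta_1'f)=0$. For $\theta$ supported in the interval, $W(\theta f)=\theta W(\theta_1f)$. Letting the interval exhaust $(0,\iota)$, we see that $W=I\otimes U_1$ on the collar, for an isometry $U_1$ independent of $s$.

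Apply this to an eigenfunction $\psi$ and let $s\to0$. We get $U_1\gamma\psi=\tilde\gamma W\psi=U\gamma\psi$. The traces $\gamma\psi$ span a dense subspace of $L^2(M)$, because $\gamma^*$ is injective. So $U_1=U$. Finally, $W\Delta_N(\theta f)=\Delta_{\tilde N}W(\theta f)$ gives $UL_sf=\tilde L_sUf$.
\end{proof}

\subsection{The uniqueness theorem}
The map $U$ need not be local, as Sunada's examples suggest. The following condition forces it to be local.

\begin{definition}
The core is called rich if the following holds for every sufficiently small $\iota>0$. Multiplication by any $f\in C^\infty(M)$ is a limit, in the operator norm from $H^2(M)$ to $L^2(M)$, of linear combinations of $I$ and the $L_s$ with $0\leq s<\iota$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be a manifold with funnel ends of dimension $n+1\geq3$. Suppose that its cross-section is admissible and has simple spectrum, and that its core is rich. Let $\tilde X$ be any manifold with funnel ends that is isoresonant with $X$. Then $\tilde X$ is isometric to $X$ in each of the following cases:\\
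i) $n$ is odd;\\
ii) $n=2$ and $\tilde M$ is connected;\\
iii) $\tilde M$ is isospectral to $M$, for example because the ends are isometric.
\end{theorem}
\begin{proof}
Since its spectrum is simple, $M$ is connected. By Thm.~\ref{thm:cross}, $M$ and $\tilde M$ are isospectral in all three cases. So we have the maps $U$ and $W$ constructed above. The two cross-sections are connected and have the same volume. After changing the signs of $U$ and $W$ if necessary, we may assume that $U1=1$.

Let $f\in C^\infty(M)$ be real. By richness and Prop.~\ref{prop:W}, $UfU^{-1}$ is a limit of differential operators in the norm from $H^2(\tilde M)$ to $L^2(\tilde M)$. So it does not enlarge the supports of smooth functions. It is also bounded and self-adjoint on $L^2(\tilde M)$. Hence it commutes with the indicator function of every open set whose boundary has measure zero. It is therefore a multiplication operator. Applying it to $1$ shows that it is multiplication by $Uf$.

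Thus $U$ is an isomorphism of the algebra $C^\infty(M)$ onto $C^\infty(\tilde M)$. So $U=\Phi^*$ for a diffeomorphism $\Phi:\tilde M\to M$. Since $U$ intertwines the Laplacians, $\Phi$ is an isometry.

By Prop.~\ref{prop:W}, the two cores have the same Neumann eigenvalues. They also have orthonormal eigenbases whose boundary values correspond under $\Phi$. The theorem of Belishev and Kurylev \cite{BK,KKL} states that these data determine a compact connected Riemannian manifold with boundary. So $\Phi$ extends to an isometry $\tilde N\to N$. Together with the map $\mathrm{id}\times\Phi$ on the funnels, it gives an isometry $\tilde X\to X$.
\end{proof}

It remains to show that the assumptions on $X$ are generic. Spaces of metrics carry the $C^\infty$ topology.

\begin{proposition}\label{prop:generic}
i) On a closed connected manifold $M$ of dimension $n\geq2$, the admissible metrics with simple spectrum form a residual set.\\
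ii) Let $X=N\cup Y$ be any manifold with funnel ends. Let $\mathcal G$ be the space of smooth metrics on $X$ that agree with the given one on $Y$. The metrics with rich core form a residual subset of $\mathcal G$. In particular, they are dense.
\end{proposition}
\begin{proof}
i) For each $J$, the metrics whose first $J$ eigenvalues are simple form an open dense set, by Uhlenbeck's theorem \cite{Uh}. The conditions $\eta_i^2\neq\eta_j^2$ for $i\neq j$, and $\eta_j\neq0$ for $\lambda_j>0$, are open when restricted to these $J$ eigenvalues. They can be achieved by an arbitrarily small rescaling of $h$. Indeed, $c\mapsto\cosh^2\pi\sqrt{c\lambda-(n-1)^2/4}$ is entire, it is non-constant for $\lambda>0$, and it is a different function for each $\lambda\geq0$. Now intersect over $J$.

ii) The space $\mathcal G$ is an open subset of a closed affine subspace of a Fr\'echet space, so it is a Baire space. Fix a real $f\in C^\infty(M)$ and an integer $J\geq1$. Let $\mathcal G(f,J)$ consist of the metrics for which $f$ lies at distance less than $1/J$ from some linear combination of $I$ and finitely many $L_s$ with $s<1/J$. Here $s$ is restricted to values for which the normal exponential map is defined and non-singular on $[0,s]\times M$. This set is open, because each such $L_s$ depends continuously on the metric.

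We show that it is dense. For any metric in $\mathcal G$, the tensor $h_s-\cosh^2s\,h$ vanishes to infinite order at $s=0$. So, after an arbitrarily small change, we may assume that $h_s=\cosh^2s\,h$ for $0\leq s<\delta$, with some $\delta<1/J$. For these $s$, the operator $L_s$ lies in the span of $I$ and $L_0$.

Pick $s_1\in(0,\delta)$ and $\theta\in C_c^\infty(0,\delta)$ with $\theta(s_1)=\theta'(s_1)=0$ and $\theta''(s_1)=1$. Replace $h_s$ with $e^{\varepsilon\theta(s)f}h_s$. This leaves $L_0$ unchanged and adds $n\varepsilon f/4$ to $L_{s_1}$. For every $\varepsilon\neq0$, the function $f$ then lies in the span of $I$, $L_0$ and $L_{s_1}$. So $\mathcal G(f,J)$ is dense.

Finally, intersect over all $J$ and over a countable dense set of real functions $f$. Every metric in the intersection has a rich core.
\end{proof}

\emph{Remark}. Some genericity is needed in Thm.~\ref{thm:main}, since Sunada's construction applies to manifolds with funnel ends. We do not claim that the set of metrics determined by their resonances is open.

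For even $n$, the function $q$ does not see the space $E$, and it sees the other small eigenvalues only through $\eta_j^2$. This is why Thm.~\ref{thm:main} needs an assumption on $\tilde M$ in that case. We close with the corresponding question.

\textbf{Question}: If $n$ is even, do the resonances always determine the eigenvalues of the cross-section in $[0,(n-1)^2/4]$?

\appendix
\section{A uniqueness theorem of Carlson's type}

The following is a version, for the domain $\Omega_L$, of classical theorems of Carlson and V.~Bernstein.

\begin{lemma}\label{lem:carlson}
Let $f$ be holomorphic on $\Omega_L$, with $\log|f(k)|\leq C(\Re k+|k|^{1/2})$. Suppose that $j^{-1}\log|f(k_0+2j)|\to-\infty$ as $j\to\infty$, for some $k_0\in\C$. Then $f\equiv0$.
\end{lemma}
\begin{proof}
Put $\kappa=w+\rho$ and $k(w)=\kappa+L\log\kappa$. For large $\rho$, this maps the half plane $\Re w\geq0$ into $\Omega_L$. For large $C'$, the function
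\[\psi(w)=f(k(w))\exp\big(-C'(\kappa+\kappa^{1/2})\big)\]
satisfies $|\psi|\leq1$ on this half plane. For large $j$, there are points $w_j=2j+O(\log j)$ with $k(w_j)=k_0+2j$ and $w_{j+1}-w_j\to2$. By assumption, $j^{-1}\log|\psi(w_j)|\to-\infty$.

Fix an integer $K\geq2$. For large $J$, let
\[b(w)=\prod_{J\leq j<KJ}\frac{w-w_j}{w+\bar w_j}.\]
We have $|w_i-w_j|\geq|i-j|$ and $|w_i+\bar w_j|\leq5KJ$ in this range. Hence
\[|b'(w_j)|\geq\frac{(j-J)!\,(KJ-1-j)!}{(5KJ)^{(K-1)J}}\geq e^{-C_KJ}.\]
The function
\[\frac{\psi(w)}{b(w)}-\sum_{J\leq j<KJ}\frac{\psi(w_j)}{b'(w_j)(w-w_j)}\]
is bounded and holomorphic in the half plane. As $J\to\infty$, the sum tends to zero uniformly on the imaginary axis, and also at each fixed $w$. By the maximum principle, $|\psi(w)|\leq(1+o(1))|b(w)|$ for fixed $w$. Moreover,
\[|b(w)|^2=\prod_{J\leq j<KJ}\Big(1-\frac{4\,\Re w\,\Re w_j}{|w+\bar w_j|^2}\Big)\longrightarrow K^{-2\Re w}.\]
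Letting $K\to\infty$ gives $\psi\equiv0$. Since $\Omega_L$ is connected, $f\equiv0$.
\end{proof}

\section{The canonical product of a funnel}

\begin{lemma}\label{lem:Z}
If $L$ is large, then $\log Z=\Sigma+O(1)$ on $\Omega_L$. Here $\Sigma$ is a finite real linear combination of terms $k^l(\log k)^{l'}$ with integers $l,l'\geq0$.
\end{lemma}
\begin{proof}
Fix a large integer $J$. Summing over the zeros of $Z$ gives, for $\Re k>n$,
\[(\log Z)^{(J)}(k)=(-1)^{J-1}\sum_{\eta_j\neq0}\int_0^\infty\frac{t^{J-1}e^{-kt}\cos(t\omega_j)}{\sinh(t/2)}\,dt.\]
Up to finitely many terms, $\sum_j\cos(t\omega_j)$ is the real part of the wave trace of a classical elliptic operator of order one on $M$. By \cite{DG}, it is smooth for $0<|t|<2\varepsilon$, for some $\varepsilon>0$, and it has a classical conormal singularity at $0$. So for $J$ large and $0\leq t<2\varepsilon$, its product with $t^{J-1}/\sinh(t/2)$ is a function. As $t\to0^+$, this function has a termwise differentiable expansion in the powers $t^l$ and $t^l\log t$, with $l\geq1$.

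Split the integral with a cut-off that equals $1$ on $[0,\varepsilon]$ and is supported in $[0,2\varepsilon)$. The part near $0$ is a finite real combination of terms $k^{-l}$ and $k^{-l}\log k$, plus $O(|k|^{-J-1})$, uniformly for $\Re k\geq0$. In the other part, integrate by parts $n+1$ times when $\omega_j\geq1$, and use $\sum_{\omega_j\geq1}\omega_j^{-n-1}<\infty$. This bounds that part by $C|k|^{n+1}e^{-\varepsilon\Re k}$. For large $L$, the bound is $O(|k|^{-J-1})$ on $\Omega_L$.

The domain $\Omega_L$ contains the horizontal half line to the right of each of its points. Integrating the remainder $J$ times along these half lines gives $O(|k|^{-1})$. The main terms integrate to terms of the stated form and bounded terms. The constants of integration form a polynomial. Apart from its constant term, this polynomial is real, because $Z$ is real on the real axis.
\end{proof}

\end{document}
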